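# Wasserstein distances between Gibbs measures, and a converse to Dobrushin's comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hamming–Wasserstein distance between two spin systems is the least expected number of sites at which coupled samples disagree. Dobrushin's comparison theorem bounds it from above, but matching lower bounds have been found model by model. A recent example is the order $n^{3/2}$ for the distance from a ferromagnetic exponential random graph model (ERGM) to an Erdős–Rényi model [Win26].

We determine this distance, up to a dimension-free factor, for every pair of Gibbs measures on $\{0,1\}^V$ which satisfy Dobrushin's condition, have bounded local fields, and have Hamiltonians differing by a polynomial of bounded degree. No symmetry, sparsity or sign condition is needed. The answer is an explicit function of the averaged coefficients of that polynomial, and it is attained up to a constant by coupling the sites one at a time in a suitable order. We also show that Dobrushin's comparison theorem and Marton's transportation inequality can be reversed in their $\ell^2$ forms. The main tool is a new inequality between relative entropy, Wasserstein distance and a truncated Fisher information. Its proof also works at low temperature, where it gives the order of the distance between any two non-critical metastable wells of ferromagnetic ERGMs.

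## 1 Introduction

A function $\mathsf U$ on $\{0,1\}^V$, with $V$ a finite set of sites, defines a Gibbs measure
$$\mu(x)\propto e^{\mathsf U(x)}.$$
Ising models arise from quadratic $\mathsf U$. ERGMs arise when $V$ is the edge set of a complete graph and $\mathsf U$ is a combination of subgraph counts. A basic question is how much of a sample must be changed when $\mathsf U$ is changed. This is measured by the *Hamming–Wasserstein distance*
$$\mathbf d_{\rm Was}(\mu,\nu)=\min_{X\sim\mu,\,Y\sim\nu}\mathbb E[\mathbf d_{\rm Ham}(X,Y)],$$
the finite-volume form of Ornstein's $\bar d$ distance. It equals the largest error made on a $1$-Lipschitz observable when one model is replaced by the other.

Any coupling gives an upper bound. A lower bound requires a Lipschitz statistic which separates the two models, and in densely interacting systems the natural statistics have Lipschitz constants far larger than their typical gradients. In this article we prove lower bounds without exhibiting such a statistic, and obtain a formula for $\mathbf d_{\rm Was}(\mu,\nu)$, up to constants, for general weakly dependent systems.

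### 1.1 Problem setup and related works

Let $N=|V|$. We write $x^{+k}$, $x^{-k}$ and $x^{\oplus k}$ for $x$ with its $k$th coordinate set to $1$, set to $0$, or flipped. Put $\partial_kf(x)=f(x^{+k})-f(x^{-k})$ and $\partial_S=\prod_{k\in S}\partial_k$. The *degree* of $f$ is its degree as a multilinear polynomial.

Apart from the metastable wells defined below, all measures have full support. The conditional probability that $x_k=1$ given the other sites is
$$q_k^\mu=\phi(\partial_k\log\mu),\qquad \phi(z)=\frac{e^z}{1+e^z}.$$
For two measures $\mu,\nu$ we always write
$$h=\log(\mu/\nu),\qquad \Delta_k=q_k^\mu-q_k^\nu,\qquad {\rm KL}(\mu\|\nu)=\mathbb E_\mu h .$$
The *profile* of a coupling $(X,Y)$ is the vector $r_k=\mathbb P[X_k\ne Y_k]$.

#### 1.1.1 Weak dependence and upper bounds

Define the symmetric matrix
$$A^\mu_{jk}=\tfrac14\|\partial_j\partial_k\log\mu\|_\infty .$$
We say that $\mu$ satisfies *Dobrushin's condition* with constant $\alpha<1$ if all row sums of $A^\mu$ are at most $\alpha$. This is the version of the condition which is unaffected by external fields. If also $\|\partial_k\log\mu\|_\infty\le b$ for all $k$, we call $\mu$ an *$(\alpha,b)$-system*. For the Ising model with Hamiltonian $\sum_{j<k}J_{jk}s_js_k$, where $s=2x-1$, we have $A_{jk}=|J_{jk}|$.

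Since $\phi'\le\frac14$,
$$|q^\mu_k(x)-q^\mu_k(y)|\le\sum_jA^\mu_{kj}\mathbf 1_{\{x_j\ne y_j\}},\tag{1}$$
and this remains true if a constant is added inside $\phi$.

If $\nu$ satisfies Dobrushin's condition, the comparison theorem [Dob70, Föl82] states that
$$\mathbf d_{\rm Was}(\mu,\nu)\le\frac1{1-\alpha}\sum_k\mathbb E_\mu|\Delta_k|.\tag{2}$$
Bounds of this type were derived by Stein's method in [RR19] for ERGMs and in [BN19] for Ising models. A second upper bound is the transportation inequality $\mathbf d_{\rm Was}\lesssim\sqrt{N\,{\rm KL}}$ [Mar96, Wu06]. The variant of $\mathbf d_{\rm Was}$ in which one minimizes $\sum_kr_k^2$ is studied in [Mar19, CCR26].

The standard lower bound is $\mathbf d_{\rm Was}\ge{\rm KL}/\max_k\|\partial_kh\|_\infty$, as used for example in [PW16]. In dense models it loses a power of $N$. We are not aware of a previous general converse to (2).

#### 1.1.2 ERGMs and their metastable wells

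Let $V=\binom{[n]}2$. Fix graphs $G_0,\dots,G_K$ without isolated vertices, where $G_0$ is a single edge and $G_j$ has $\mathsf e_j\ge1$ edges. For *ferromagnetic* parameters $\beta\in\mathbb R\times[0,\infty)^K$, the ERGM is the Gibbs measure of $n^2\mathsf H_\beta$. Here $\mathsf H_\beta(x)=\sum_j\beta_j\,t(G_j,x)$, and $t$ denotes homomorphism density. For $q\in[0,1]$ put
$$\mathsf H_\beta(q)=\sum_j\beta_jq^{\mathsf e_j},\qquad L_\beta(q)=\mathsf H_\beta(q)-\tfrac12\big(q\log q+(1-q)\log(1-q)\big).$$

A sample is close in cut norm to a constant which maximizes $L_\beta$ [CD13]. Let $U_\beta$ be the set of global maximizers $p$ with $L_\beta''(p)<0$. For $p\in U_\beta$, the *metastable well* $\mathcal M_\beta(n,p)$ is the ERGM conditioned on $\|x-p\|_\square<\eta$, where $\eta>0$ is small and fixed and
$$\|x-p\|_\square=n^{-2}\max_{S,T\subseteq[n]}\Big|\sum_{u\in S,v\in T}(x_{uv}-p)\Big|.$$

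Following the high-temperature upper bounds of [RR19, GN24], Winstein [Win26] found that $\mathbf d_{\rm Was}(\mathcal M_\beta(n,p),\mathcal G(n,p))=\Theta(n^{3/2})$ unless every graph in the model is a matching. That article is our starting point. Its main argument uses the identity $\mathbf d_{\rm Was}=\sum_k\mathbb E_\mu|\Delta_k|$, drawn from [Win26, Lemma 5.1].

This identity does not hold for general measures. If $\mu(s_1,s_2)=(1+\varepsilon s_1s_2)/4$ and $\nu$ is uniform, its two sides are $\varepsilon/2$ and $\varepsilon$. We will see that it holds up to constants for symmetric systems, that it can fail by a power of $N$ otherwise, and what replaces it in general. The $\Theta(n^{3/2})$ theorem itself is correct, and is a special case of Corollary 1.5 below.

### 1.2 Statement of results and some proof ideas

Given a total order $\prec$ on $V$, the *sequential coupling* (or Knothe–Rosenblatt coupling) reveals the sites in that order and couples the two conditional laws of each new site optimally. For real numbers $a=(a_S)$ indexed by nonempty $S\subseteq V$, define
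$$\mathcal N(a)=\min_{\prec}\ \sum_{k\in V}\Big(\sum_{S:\ \max_\prec S=k}a_S^2\Big)^{1/2}.$$

**Theorem 1.1.** *Let $\mu,\nu$ be $(\alpha,b)$-systems such that $h$ has degree at most $d$, and set $a_S=\mathbb E_\mu[\partial_Sh]$. Then*
$$\mathbf d_{\rm Was}(\mu,\nu)\asymp\mathcal N(a).$$
*Moreover, for some order the sequential coupling satisfies $\mathbb E[\mathbf d_{\rm Ham}(X,Y)]\lesssim\mathbf d_{\rm Was}(\mu,\nu)$. All constants depend only on $\alpha,b,d$.*

For example, consider two zero-field Ising models such that $|J|$ and $|J'|$ have row sums at most $\alpha<1$. Their distance is
$$\asymp_\alpha\ \min_\prec\sum_k\Big(\sum_{j\prec k}(J_{jk}-J'_{jk})^2\Big)^{1/2}.$$
Fix $0<\beta<1$ and take any $m$-regular graph with $m\le N/2$. The model with couplings $\beta/m$ on this graph is then at distance $\Theta(N/\sqrt m)$ from the Curie–Weiss model. In particular, the high-temperature bound of [BN19] for Lipschitz observables is sharp on Ramanujan graphs.

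As a second example, a star with $m$ leaves and couplings $1/(2m)$ is at distance $\Theta(m^{-1/2})$ from the uniform measure. The right side of (2) is of order $1$ in this case.

The formula can be evaluated efficiently. By the AM–GM inequality,
$$2\mathcal N(a)=\inf_{t>0}\Big\{\sum_kt_k+\sum_Sa_S^2/\max_{k\in S}t_k\Big\}.$$
Replacing the maximum by a sum changes the value by a factor of at most $\sqrt d$ and gives a convex program. So, given the $a_S$, the distance can be approximated within a constant factor in polynomial time.

The star shows that (2) cannot be reversed. Its $\ell^2$ form always can.

**Theorem 1.2.** *Under the assumptions of Theorem 1.1,*
$$\min_{X\sim\mu,\,Y\sim\nu}\sum_k\mathbb P[X_k\ne Y_k]^2\ \asymp\ \sum_k\big(\mathbb E_\mu|\Delta_k|\big)^2\ \asymp\ {\rm KL}(\mu\|\nu)\ \asymp\ \sum_Sa_S^2 .$$
*If $\mu$ and $\nu$ are invariant under a common group acting transitively on $V$, then*
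$$\mathbf d_{\rm Was}(\mu,\nu)\asymp\sum_k\mathbb E_\mu|\Delta_k|\asymp\sqrt{N\,{\rm KL}(\mu\|\nu)}.$$

Both lower bounds come from a weighted version of the following inequality, in which $\mu$ is arbitrary.

**Theorem 1.3.** *Let $\nu$ satisfy Dobrushin's condition with constant $\alpha$. For every $\mu$ and every $\lambda\ge0$,*
$${\rm KL}(\mu\|\nu)\le\lambda\,\mathbf d_{\rm Was}(\mu,\nu)+\frac1{8(1-\alpha)}\sum_k\mathbb E_\mu\big(|\partial_kh|-\lambda\big)_+^2 .$$
*Consequently,*
$${\rm KL}(\mu\|\nu)^2\le\frac2{27(1-\alpha)}\,\mathbf d_{\rm Was}(\mu,\nu)\sum_k\mathbb E_\mu|\partial_kh|^3.$$

At $\lambda=0$ the first inequality is a logarithmic Sobolev inequality, and at $\lambda=\max_k\|\partial_kh\|_\infty$ it is the standard lower bound. Intermediate values replace the largest gradient of $h$ by its typical size.

Theorem 1.3 is a Hamming analogue of the HWI inequality [OV00] and its extension to general costs [CGH04]. Earlier discrete HWI inequalities appear in [GRST14, CF23]. They involve the full Fisher information, whereas the truncation is what makes our lower bounds sharp.

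The method extends to ERGMs at low temperature, where Dobrushin's condition fails. Wells of different densities are at distance $\Theta(n^2)$, as the edge count shows, so we consider wells of equal density.

**Theorem 1.4.** *Let $\beta,\beta'$ be ferromagnetic and let $p\in U_\beta\cap U_{\beta'}$. Put $\mu=\mathcal M_\beta(n,p)$, $\nu=\mathcal M_{\beta'}(n,p)$ and $\mathsf h=n^2(\mathsf H_\beta-\mathsf H_{\beta'})$. For all large $n$, with constants independent of $n$,*
$$\mathbf d_{\rm Was}(\mu,\nu)\asymp n\sqrt{{\rm KL}(\mu\|\nu)}\asymp n\sqrt{\operatorname{Var}_\mu\mathsf h}\asymp\sum_Fn^{1+\mathsf v(F)/2}\,\big|\mathbb E_\mu[\partial_F\mathsf h]\big| .$$
*Here $F$ ranges over isomorphism types of nonempty graphs without isolated vertices, $\mathsf v(F)$ is the number of vertices, and $\partial_F$ differentiates along the edges of one copy of $F$.*

Let ${\rm sub}(F,G)$ be the number of subgraphs of $G$ isomorphic to $F$, and put
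$$\gamma_F=\sum_j(\beta_j-\beta_j')\,{\rm sub}(F,G_j)\,p^{\mathsf e_j-\mathsf e(F)}.$$
Write $\wedge$ for the wedge (two-star) and $\triangle$ for the triangle.

**Corollary 1.5.** *In the setting of Theorem 1.4, the distance is $\Theta(n^{3/2})$ if $\gamma_\wedge\ne0$ or $\gamma_\triangle\ne0$. Otherwise it is $O(n)$, and it is then $\Theta(n)$ if $\gamma_F\ne0$ for some $F$ with four vertices.*

When $\gamma_\wedge=0\ne\gamma_\triangle$, vertex degrees have the same limiting law in both wells, so the degree test of [Win26, Section 5.3] cannot give this lower bound. The corollary also covers the case excluded in [Win26]: a nonlinear model built only from matchings is at distance $\Theta(n)$ from $\mathcal G(n,p)$. We do not determine limiting constants, and we do not treat critical wells.

We now sketch the proofs. For each $\lambda$ we consider the best approximation $\rho_\lambda$ of $\mu$ among the tilts of $\nu$ by $\lambda$-Lipschitz functions. The relative entropy is exactly $\int_0^\infty\mathbf d_{\rm Was}(\mu,\rho_\lambda)\,d\lambda$. Optimal transport from $\mu$ to $\rho_\lambda$ moves mass only along edges of the cube where the Lipschitz constraint is tight. This leads to a version of (2) in which only the part of $|\partial_kh|$ above $\lambda$ appears, and Theorem 1.3 follows.

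Theorem 1.2 then follows from moment estimates for polynomials. For Theorem 1.1, we sort the sites by a smoothed version of the profile of an optimal coupling. We apply the weighted form of Theorem 1.3 to the marginals on every initial segment, and integrate over scales.

### 1.3 Outline of the article

Section 2 collects comparison estimates. Section 3 proves Theorem 1.3. Section 4 studies conditional expectations of polynomials across scales, and Section 5 deduces Theorems 1.1 and 1.2. Section 6 treats metastable wells.

## 2 Comparison estimates and their consequences

In Sections 2–5, implicit constants depend only on $\alpha,b,d$. Expectations, variances and norms $\|\cdot\|_p$ of functions on the cube refer to $\mu$ unless marked otherwise, and $c_k=q_k^\mu(1-q_k^\mu)$. For vectors, inequalities are entrywise and $|\cdot|_p$ is the $\ell^p$ norm.

If $\nu$ satisfies Dobrushin's condition, let $D^\nu=\sum_{i\ge0}(A^\nu)^i$. This matrix is symmetric with row sums at most $1/(1-\alpha)$, so it is bounded on $\ell^1$ and $\ell^2$. Also, $r\le v+A^\nu r$ implies $r\le D^\nu v$.

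### 2.1 Two couplings

The first coupling is classical.

**Lemma 2.1.** *Any $\mu,\nu$ have a coupling with $\mathbb P[X_k\ne Y_k]=\mathbb E|q_k^\mu(X)-q_k^\nu(Y)|$ for every $k$.*

*Proof of Lemma 2.1.* Run the two Glauber dynamics together, updating the same site in both and coupling the new values optimally. A stationary law of this chain has marginals $\mu$ and $\nu$. The claimed identity expresses the stationarity of $\mathbb P[X_k\ne Y_k]$. ∎

The sequential coupling, long used in this context by Marton [Mar96], gives a finer bound. Fix an order and put
$$\bar\Delta_k=\mathbb E_\mu[\Delta_k\mid x_{\prec k}],\qquad\xi_k=\mathbb E_\mu[x_k\mid x_{\prec k}]-\mathbb E_\nu[x_k\mid x_{\prec k}].$$

**Lemma 2.2.** *Let $\nu$ satisfy Dobrushin's condition and let $\mu$ be arbitrary. The profile of the sequential coupling satisfies $r_k\le\sum_jD^\nu_{kj}\,\mathbb E|\bar\Delta_j|$. Moreover,*
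$$|\xi_k|\le\sum_{j\succeq k}D^\nu_{kj}\,\mathbb E\big[|\bar\Delta_j|\ \big|\ x_{\prec k}\big].\tag{3}$$

*Proof of Lemma 2.2.* Let $\mathcal F_k$ be generated by $(X_{\prec k},Y_{\prec k})$. Given $\mathcal F_k$, the laws of $X$ and $Y$ are $\mu(\cdot\mid X_{\prec k})$ and $\nu(\cdot\mid Y_{\prec k})$. Hence, by (1),
$$\mathbb P[X_k\ne Y_k\mid\mathcal F_k]=\big|\mathbb E[q_k^\mu(X)-q_k^\nu(Y)\mid\mathcal F_k]\big|\le|\bar\Delta_k(X)|+\sum_jA^\nu_{kj}\,\mathbb P[X_j\ne Y_j\mid\mathcal F_k].$$
Taking expectations proves the first claim.

For (3), apply the first claim to the two measures conditioned on the same value of $x_{\prec k}$. Conditioning does not increase the entries of $A^\nu$, and the disagreement probability at the first remaining site is $|\xi_k|$. ∎

### 2.2 Consequences for a single system

Let $\mu$ be an $(\alpha,b)$-system. Every conditional probability of $\{x_k=1\}$ given other sites lies in $[\phi(-b),\phi(b)]$. Flipping or fixing one coordinate in the argument of a function increases its $L^p$ norm by at most a constant factor. We use these facts freely, together with the product rule
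$$\partial_j(fg)(x)=f(x)\,\partial_jg(x)+g(x^{\oplus j})\,\partial_jf(x).$$
Denote the martingale differences of $f$ by
$$M_kf=\mathbb E[f\mid x_{\preceq k}]-\mathbb E[f\mid x_{\prec k}]=\big(x_k-\mathbb E[x_k\mid x_{\prec k}]\big)\,\partial_k\mathbb E[f\mid x_{\preceq k}].$$

**Corollary 2.3.** *For every function $f$,*
$$\big|\partial_k\mathbb E[f\mid x_{\preceq k}]\big|\lesssim\sum_{j\succeq k}D^\mu_{kj}\,\mathbb E\Big[\big|\mathbb E[c_j\partial_jf\mid x_{\prec j}]\big|\ \Big|\ x_{\prec k}\Big],\tag{4}$$
$$\|M_kf\|_2\lesssim\sum_{j\succeq k}D^\mu_{kj}\big\|\mathbb E[c_j\partial_jf\mid x_{\prec j}]\big\|_2,\tag{5}$$
$$\operatorname{Var}f\lesssim\sum_k\|\partial_kf\|_2^2,\qquad\|f\|_4^2\lesssim(\mathbb Ef)^2+\sum_k\|\partial_kf\|_4^2.\tag{6}$$

*Proof of Corollary 2.3.* Apply (3) to the pair $(e^{sf}\mu/\mathbb Ee^{sf},\mu)$. For this pair $\Delta_j=s\,c_j\partial_jf+O(s^2)$ and
$$\xi_k=s\operatorname{Var}(x_k\mid x_{\prec k})\,\partial_k\mathbb E[f\mid x_{\preceq k}]+O(s^2).$$
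Dividing by $s$ and letting $s\downarrow0$ gives (4), and hence (5). Squaring and summing (5) gives the Poincaré inequality in (6).

Applied to $f^2$, the Poincaré inequality gives $\|f\|_4^4\le\|f\|_2^4+C\|f\|_4^2\sum_k\|\partial_kf\|_4^2$. Divide by $\|f\|_4^2$ and apply it once more to $f$. ∎

**Lemma 2.4.** *If $\nu$ is an $(\alpha,b)$-system, then $\|\bar\Delta_k\|_2\lesssim\sum_jD^\nu_{kj}\|\xi_j\|_2$.*

*Proof of Lemma 2.4.* Let $g=q_k^\nu$. Then
$$\xi_k-\bar\Delta_k=\mathbb E_\mu[g\mid x_{\prec k}]-\mathbb E_\nu[g\mid x_{\prec k}]=\sum_{j\succeq k}\mathbb E_\mu\big[\xi_j\,\partial_j\mathbb E_\nu[g\mid x_{\preceq j}]\ \big|\ x_{\prec k}\big].$$
The second equality follows by expanding $g$ in its martingale differences under $\nu$ and averaging under $\mu$. By (4) for $\nu$ and by (1), we have $|\partial_j\mathbb E_\nu[g\mid x_{\preceq j}]|\lesssim(D^\nu A^\nu)_{jk}\le D^\nu_{jk}$. ∎

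Finally, let $\partial_k^*$ be the adjoint of $\partial_k$ in $L^2(\mu)$.

**Lemma 2.5.** *For $j\ne k$ we have $\|\partial_j\partial_k^*u-\partial_k^*\partial_ju\|_2\lesssim A^\mu_{jk}\|u\|_2$. Consequently, for any functions $u_k$,*
$$\Big\|\sum_k\partial_k^*u_k\Big\|_2^2\lesssim\sum_k\|u_k\|_2^2+\sum_{j,k}\|\partial_ju_k\|_2^2.\tag{7}$$

*Proof of Lemma 2.5.* Write $q_k=q_k^\mu$. Conditioning on all sites other than $k$ shows that
$$\partial_k^*u(x)=\frac{x_k-q_k}{1-q_k}\,u(x^{+k})+\frac{x_k-q_k}{q_k}\,u(x^{-k}).$$
Both coefficients are bounded, and their $j$th derivatives are $O(A^\mu_{jk})$. The first claim follows from the product rule. For $j\ne k$ it gives
$$\mathbb E[\partial_j^*u_j\cdot\partial_k^*u_k]=\mathbb E[\partial_ku_j\cdot\partial_ju_k]+O\big(A^\mu_{jk}\|u_j\|_2\|u_k\|_2\big).$$
Sum over $j\ne k$, and use $\|\partial_k^*u_k\|_2\lesssim\|u_k\|_2$ for the diagonal terms. ∎

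## 3 Entropy, transport and truncated Fisher information

### 3.1 A path of Lipschitz tilts

In this subsection $\mu$ and $\nu$ are arbitrary. Fix weights $w\in(0,\infty)^V$. Let $d_w(x,y)=\sum_kw_k\mathbf 1_{\{x_k\ne y_k\}}$, and let $W_w$ be the corresponding Wasserstein distance. Write ${\rm Lip}(\lambda)$ for the set of functions $\Phi$ with $|\partial_k\Phi|\le\lambda w_k$ for all $k$. For $\lambda\ge0$ define
$$\Lambda(\lambda)=\max_{\Phi\in{\rm Lip}(\lambda)}\big(\mathbb E_\mu\Phi-\log\mathbb E_\nu e^\Phi\big).$$
This is the divergence of Dupuis and Mao [DM19], and the duality in the next proof is theirs. The maximum is attained, since ${\rm Lip}(\lambda)$ is compact modulo constants. Fix a maximizer $\Phi_\lambda$ and set
$$\rho_\lambda\propto e^{\Phi_\lambda}\nu,\qquad\omega(\lambda)=W_w(\mu,\rho_\lambda).$$

**Lemma 3.1.** *We have $\mathbb E_\mu\Phi_\lambda-\mathbb E_{\rho_\lambda}\Phi_\lambda=\lambda\omega(\lambda)$. The function $\omega$ is nonincreasing, equals $W_w(\mu,\nu)$ at $0$, and vanishes once $h\in{\rm Lip}(\lambda)$. Moreover,*
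$${\rm KL}(\mu\|\nu)=\int_0^\infty\omega(\lambda)\,d\lambda .$$

*Proof of Lemma 3.1.* First-order optimality says that $\Phi_\lambda$ maximizes $\mathbb E_\mu\Phi-\mathbb E_{\rho_\lambda}\Phi$ over ${\rm Lip}(\lambda)$. Kantorovich duality gives the first claim, and therefore
$$\Lambda(\lambda)={\rm KL}(\rho_\lambda\|\nu)+\lambda\omega(\lambda).$$
Every $\Phi$ satisfies $\mathbb E_{\rho_\lambda}\Phi-\log\mathbb E_\nu e^\Phi\le{\rm KL}(\rho_\lambda\|\nu)$. Hence $\Lambda(\lambda')\le{\rm KL}(\rho_\lambda\|\nu)+\lambda'\omega(\lambda)$ for all $\lambda'\ge0$.

So $\Lambda$ is concave with supergradient $\omega$. It follows that $\omega$ is nonincreasing and that $\Lambda(\lambda)=\int_0^\lambda\omega$. Finally, $\rho_0=\nu$. If $h\in{\rm Lip}(\lambda)$, then $\rho_\lambda=\mu$ and $\Lambda(\lambda)={\rm KL}(\mu\|\nu)$. ∎

The next lemma is the key estimate. It plays the role of the five gradients inequality of Euclidean optimal transport [DMSV16], which was applied to logarithmic Sobolev inequalities in [CC26].

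**Lemma 3.2.** *Let $\lambda>0$, and let $(X,Y)$ be a $W_w$-optimal coupling of $\mu$ and $\rho_\lambda$. Put $q_k^\pm=\phi(\partial_k\log\nu\pm\lambda w_k)$. Then for every $k$,*
$$\mathbb P[X_k\ne Y_k]\le\tfrac14\,\mathbb E_\mu\big(|\partial_kh|-\lambda w_k\big)_++\mathbb E\Big[\max_\pm|q_k^\pm(X)-q_k^\pm(Y)|\Big].$$

*Proof of Lemma 3.2.* Write $\Phi=\Phi_\lambda$ and $\ell=\lambda w_k$. By Lemma 3.1, the coupling is supported on pairs with
$$\Phi(x)-\Phi(y)=\lambda\,d_w(x,y).\tag{8}$$
Define
$$g(x)=\begin{cases}x_k-q_k^+(x)&\text{if }\partial_k\Phi(x)=\ell,\\ q_k^-(x)-x_k&\text{if }\partial_k\Phi(x)=-\ell,\\ 0&\text{otherwise.}\end{cases}$$
Which case applies does not depend on $x_k$. In the first two cases $q_k^{\rho_\lambda}$ equals $q_k^+$ and $q_k^-$ respectively, so $\mathbb E_{\rho_\lambda}g=0$. Under $\mu$ we may replace $x_k$ by $q_k^\mu=\phi(\partial_k\log\nu+\partial_kh)$, which gives $\mathbb E_\mu g\le\frac14\mathbb E_\mu(|\partial_kh|-\ell)_+$. It therefore suffices to show that (8) implies
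$$g(x)-g(y)\ge\mathbf 1_{\{x_k\ne y_k\}}-\max_\pm|q_k^\pm(x)-q_k^\pm(y)|.\tag{9}$$

Call $x$ *high* if $\Phi(x)-\Phi(x^{\oplus k})=\ell$, and *low* if this difference is $-\ell$. Then $g$ is positive at high points, negative at low points, and zero elsewhere.

Suppose $x_k\ne y_k$. Flipping coordinate $k$ in either point reduces $d_w$ by $w_k$, so (8) forces $x$ to be high and $y$ to be low. Thus $\partial_k\Phi(x)=\partial_k\Phi(y)=(x_k-y_k)\ell$, and (9) follows from the definition of $g$.

Suppose $x_k=y_k$. Flipping coordinate $k$ in both points preserves $d_w$, so (8) gives
$$\Phi(x)-\Phi(x^{\oplus k})\ge\Phi(y)-\Phi(y^{\oplus k}).$$
If $y$ is high then so is $x$, and if $x$ is low then so is $y$. In either event both points fall in the same case of the definition of $g$, and (9) holds. Otherwise $g(x)\ge0\ge g(y)$, and (9) holds again. ∎

### 3.2 Proof of the inequality

*Proof of Theorem 1.3.* By Lemma 3.2 and (1), the profile $r$ of an optimal coupling of $\mu$ and $\rho_\lambda$ satisfies $r\le v+A^\nu r$, where $v_k=\frac14\mathbb E(|\partial_kh|-\lambda w_k)_+$. Hence $\omega(\lambda)\le\sum_k(D^\nu w)_kv_k$.

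In Lemma 3.1, bound $\omega$ by $\omega(0)$ on $[0,\lambda]$ and by this estimate on $(\lambda,\infty)$. We obtain
$${\rm KL}(\mu\|\nu)\le\lambda W_w(\mu,\nu)+\frac18\sum_k\frac{(D^\nu w)_k}{w_k}\,\mathbb E\big(|\partial_kh|-\lambda w_k\big)_+^2.\tag{10}$$
Taking $w\equiv1$ proves the first claim. For the second, use $(z-\lambda)_+^2\le4z^3/(27\lambda)$ for $z\ge0$, and optimize over $\lambda$. ∎

**Corollary 3.3.** *Let $\nu$ satisfy Dobrushin's condition, let $\mu$ be arbitrary, and let $r$ be the profile of any coupling of them. For each $\varepsilon>0$ there is $C_\varepsilon$, depending only on $\varepsilon$ and $\alpha$, such that*
$${\rm KL}(\mu\|\nu)\le C_\varepsilon|r|_2^2+\varepsilon\sum_k\|\partial_kh\|_4^2 .$$

*Proof of Corollary 3.3.* Take numbers $\sigma_k>\|\partial_kh\|_4$. Set $\alpha'=(1+\alpha)/2$ and $w=\sum_{i\ge0}(A^\nu/\alpha')^i\sigma$. Then $w\ge\sigma$ and $|w|_2\lesssim|\sigma|_2$. Also $A^\nu w\le\alpha'w$, so $D^\nu w\lesssim w$.

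Since $(z-\ell)_+^2\le z^4/\ell^2$, inequality (10) gives
$${\rm KL}(\mu\|\nu)\lesssim\lambda|\sigma|_2|r|_2+\lambda^{-2}|\sigma|_2^2 .$$
Choose $\lambda$ large, apply AM–GM to the first term, and let $\sigma_k\downarrow\|\partial_kh\|_4$. ∎

## 4 Fluctuations of polynomials across scales

Let $\mu,\nu$ be $(\alpha,b)$-systems. We will apply Corollary 3.3 to their marginals, whose log-densities no longer have bounded degree. This section shows that the required moment estimates still hold on average over scales.

### 4.1 Weighted norms

Let $R=D^\mu+D^\nu$ and $C_0=4/(1-\alpha)$, so that the row sums of $R$ are at most $C_0/2$. Call $t\in(0,\infty)^V$ *tempered* if $Rt\le C_0t$. Every positive vector $t^0$ has a tempered majorant with $|t|_1\le2|t^0|_1$, namely $t=\sum_{i\ge0}(R/C_0)^it^0$.

Fix a tempered $t$. For $\theta\ge0$ and $\tau_k=t_k\vee\theta$, we have $R\tau\lesssim\tau$. Cauchy–Schwarz gives $(Rv)_k^2\le(R\tau)_k\sum_jR_{kj}v_j^2/\tau_j$. This proves the first of the bounds
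$$\sum_k\frac{(Rv)_k^2}{\tau_k}\lesssim\sum_k\frac{v_k^2}{\tau_k},\qquad\sum_k\tau_k(Rv)_k^2\lesssim\sum_k\tau_kv_k^2,\tag{11}$$
and the second is its dual.

Order $V$ so that $t$ is nondecreasing. Let $B_\lambda=\{k:t_k\le\lambda\}$, which is an initial segment, and let $\mathbb E_\lambda=\mathbb E_\mu[\,\cdot\mid x_{B_\lambda}]$. Put $t_S=\max_{k\in S}t_k$ and $t_\varnothing=0$. For $p\in\{2,4\}$ define
$$[f]_{p,\theta}^2=\int_\theta^\infty\|\mathbb E_\lambda f\|_p^2\,\frac{d\lambda}{\lambda^2}.$$
Since $\|\mathbb E_\lambda f\|_p$ is nondecreasing in $\lambda$, for $\theta>0$ we have
$$\|\mathbb E_\theta f\|_p^2\le\theta\,[f]_{p,\theta}^2.\tag{12}$$

**Lemma 4.1.** *Let $\theta\ge t_k$. If $\|\psi\|_\infty\lesssim1$ and $\|\partial_j\psi\|_\infty\lesssim R_{jk}$ for all $j$, then $[\psi f]_{p,\theta}\lesssim[f]_{p,\theta}$.*

*Proof of Lemma 4.1.* Let $\psi_\lambda$ be $\psi$ with all coordinates outside $B_\lambda$ set to $0$. Then
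$$\|\psi-\psi_\lambda\|_\infty\lesssim\sum_{j:\,t_j>\lambda}R_{jk}\le\frac{(Rt)_k}\lambda\lesssim\frac\theta\lambda .$$
For $\lambda\ge\theta$, write $\psi=\psi_\lambda+\sum_{i\ge1}(\psi_{2^i\lambda}-\psi_{2^{i-1}\lambda})$. The $i$th term is $O(2^{-i})$ and depends only on the sites in $B_{2^i\lambda}$. Therefore
$$\|\mathbb E_\lambda[\psi f]\|_p\lesssim\sum_{i\ge0}2^{-i}\|\mathbb E_{2^i\lambda}f\|_p .$$
A change of variables gives $\int_\theta^\infty\|\mathbb E_{2^i\lambda}f\|_p^2\lambda^{-2}d\lambda\le2^i[f]_{p,\theta}^2$. Minkowski's inequality finishes the proof. ∎

The lemma applies to $\psi=c_k$. It also applies to the integral factor in
$$\Delta_k=\partial_kh\cdot\int_0^1\phi'(\partial_k\log\nu+s\,\partial_kh)\,ds.\tag{13}$$
Note that (13) gives $|\Delta_k|\asymp|\partial_kh|$ as well.

Let $h_\lambda$ be the logarithm of the ratio of the marginals of $\mu$ and $\nu$ on $B_\lambda$.

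**Lemma 4.2.** *For every $f$ and every $\theta\ge0$,*
$$\int_\theta^\infty\sum_k\|\partial_k\mathbb E_\lambda f\|_p^2\,\frac{d\lambda}{\lambda^2}\lesssim\sum_k[\partial_kf]_{p,\,t_k\vee\theta}^2 .\tag{14}$$
*Moreover,*
$$\int_0^\infty\sum_k\|\partial_kh_\lambda\|_4^2\,\frac{d\lambda}{\lambda^2}\lesssim\sum_k[\partial_kh]_{4,\,t_k}^2.\tag{15}$$

*Proof of Lemma 4.2.* Put $\tau_j=t_j\vee\theta$, $g_j=c_j\partial_jf$ and $v_j=\|\mathbb E_{\tau_j}g_j\|_p$. The $k$th term on the left of (14) contributes only when $\lambda\ge\tau_k$.

For such $\lambda$, apply (4) in the order obtained by moving $k$ to the end of $B_\lambda$. The predecessors of $k$ then lie in $B_\lambda$, and the predecessors of any $j\notin B_\lambda$ lie in $B_{\tau_j}$. By Jensen's inequality,
$$\|\partial_k\mathbb E_\lambda f\|_p\lesssim\|\mathbb E_\lambda g_k\|_p+(Rv)_k .$$
Square, integrate over $\lambda\ge\tau_k$, and sum over $k$. By (11) and (12), the result is
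$$\lesssim\sum_k[g_k]_{p,\tau_k}^2+\sum_k\frac{v_k^2}{\tau_k}\lesssim\sum_k[g_k]_{p,\tau_k}^2 .$$
Lemma 4.1 now gives (14).

In the same modified order, $\partial_kh_\lambda$ is the difference of the log-odds of the two probabilities defining $\xi_k$. So $|\partial_kh_\lambda|\lesssim|\xi_k|$. To obtain (15), repeat the argument with $\theta=0$, with $g_j=\Delta_j$, and with (3) in place of (4), using (13) in the last step. ∎

### 4.2 Polynomials

**Proposition 4.3.** *If $P$ has degree at most $d$, then*
$$\sum_k[\partial_kP]_{4,t_k}^2\ \lesssim\ \sum_{S\ne\varnothing}\frac{(\mathbb E\,\partial_SP)^2}{t_S}\ \lesssim\ \sum_k\frac{\|M_kP\|_2^2}{t_k}.$$

*Proof of Proposition 4.3.* Apply the second bound of (6) to $\mathbb E_\lambda f$, and then use (14). For $\theta>0$ this gives
$$[f]_{4,\theta}^2\lesssim\frac{(\mathbb Ef)^2}\theta+\sum_k[\partial_kf]_{4,\,t_k\vee\theta}^2 .$$
Using this with $f=\partial_SP$ and $\theta=t_S$, for $|S|=1,\dots,d$ in turn, proves the first inequality.

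For the second we need an interpolation estimate. Fix $f$ and $\theta\ge0$, let $\tau_k=t_k\vee\theta$, and set
$$T_0=\sum_j\frac{\|M_jf\|_2^2}{\tau_j},\qquad T_1=\sum_k[\partial_kf]_{2,\tau_k}^2,\qquad T_2=\sum_{j,k}[\partial_j\partial_kf]_{2,\,\tau_j\vee\tau_k}^2 .$$
By orthogonality, $T_0=[f-\mathbb Ef]_{2,\theta}^2\le[f]_{2,\theta}^2$. We claim that
$$T_1\lesssim\sqrt{T_0\,(T_1+T_2)}.\tag{16}$$

We may assume $\mathbb Ef=0$. Put $u_k^\lambda=\mathbb E_\lambda\partial_kf$ and $Z_\lambda=\sum_{k\in B_\lambda}\partial_k^*u_k^\lambda$. Then
$$T_1=\int_\theta^\infty\mathbb E[fZ_\lambda]\,\frac{d\lambda}{\lambda^2},\qquad\mathbb E[fZ_\lambda]=\mathbb E[\mathbb E_\lambda f\cdot Z_\lambda]+\sum_{j\notin B_\lambda}\mathbb E[M_jf\cdot M_jZ_\lambda].$$
By (7), and by (14) applied to each $\partial_kf$ with lower limit $\tau_k$, we have $\int_\theta^\infty\|Z_\lambda\|_2^2\lambda^{-2}d\lambda\lesssim T_1+T_2$. So the first term contributes $\lesssim\sqrt{T_0(T_1+T_2)}$.

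For the second term, let $i\notin B_\lambda$. Then $\partial_iu_k^\lambda=0$, so Lemma 2.5 gives $\|\partial_iZ_\lambda\|_2\lesssim\sum_{k\in B_\lambda}A^\mu_{ik}\|u_k^\lambda\|_2$. If $j\notin B_\lambda$, every $i\succeq j$ lies outside $B_\lambda$. Hence (5) yields
$$\|M_jZ_\lambda\|_2\lesssim\sum_{k\in B_\lambda}R_{jk}\|u_k^\lambda\|_2 .$$
The second term thus contributes $\lesssim\sum_j\|M_jf\|_2(Rv)_j$, where $v_k=\int_{\tau_k}^\infty\|u_k^\lambda\|_2\lambda^{-2}d\lambda$. By Cauchy–Schwarz, $\sum_k\tau_kv_k^2\le T_1$. The second bound in (11) then shows that this contribution is $\lesssim\sqrt{T_0T_1}$, which proves (16).

It follows that $T_1\le C\varepsilon^{-1}T_0+\varepsilon T_2$ for all $\varepsilon\in(0,1)$. Center $P$, and let $Q_i=\sum_{|S|=i}[\partial_SP]_{2,t_S}^2$. Summing over $f=\partial_SP$ and $\theta=t_S$ with $|S|=i$ gives
$$Q_{i+1}\lesssim\varepsilon^{-1}Q_i+\varepsilon Q_{i+2}.$$
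Since $Q_{d+1}=0$, downward induction with small $\varepsilon$ gives $Q_{i+1}\lesssim Q_i$ for every $i\ge0$. Finally, $Q_0=\sum_k\|M_kP\|_2^2/t_k$, and (12) gives $(\mathbb E\,\partial_SP)^2/t_S\le[\partial_SP]_{2,t_S}^2$. ∎

**Corollary 4.4.** *For any $(\alpha,b)$-system and any $P$ of degree at most $d$,*
$$\operatorname{Var}P\asymp\sum_k\|\partial_kP\|_2^2\asymp\sum_k\|\partial_kP\|_4^2\asymp\sum_{S\ne\varnothing}(\mathbb E\,\partial_SP)^2,\qquad\|P\|_4\asymp\|P\|_2\asymp\|P\|_1 .$$

*Proof of Corollary 4.4.* The vector $t\equiv1$ is tempered, and for it $[f]_{p,1}=\|f\|_p$. Proposition 4.3 and (6) give the first chain and also $\|P\|_4\lesssim\|P\|_2$. Hölder's inequality then gives $\|P\|_2\lesssim\|P\|_1$. ∎

## 5 Wasserstein distance

### 5.1 The converse comparison theorem

*Proof of Theorem 1.2.* For $s\in[0,1]$, the measure $\mu_s\propto e^{sh}\nu$ is an $(\alpha,b)$-system. Let $\Gamma=\sum_k(\partial_kh)^2$ and $I(s)=\mathbb E_{\mu_s}\Gamma$. By Corollary 4.4, $\operatorname{Var}_{\mu_s}h\asymp I(s)$.

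With norms taken under $\mu_s$, the product rule gives
$$\|\partial_j\Gamma\|_2\lesssim\sum_k\|\partial_j\partial_kh\|_\infty\|\partial_kh\|_2 .$$
The symmetric matrix $(\|\partial_j\partial_kh\|_\infty)$ has bounded row sums, so (6) gives $\operatorname{Var}_{\mu_s}\Gamma\lesssim I(s)$. Hence $|I'(s)|=|\operatorname{Cov}_{\mu_s}(h,\Gamma)|\lesssim I(s)$, and Grönwall's inequality gives $I(s)\asymp I(1)$. Therefore
$${\rm KL}(\mu\|\nu)=\int_0^1s\operatorname{Var}_{\mu_s}(h)\,ds\asymp I(1).\tag{17}$$

By Corollary 4.4 and (13), $I(1)$ is comparable to each of $\sum_Sa_S^2$, $\sum_k\|\partial_kh\|_4^2$ and $\sum_k(\mathbb E|\Delta_k|)^2$. Corollary 3.3 with small $\varepsilon$ now shows that every coupling has $|r|_2^2\gtrsim I(1)$. Conversely, by (1) the coupling of Lemma 2.1 has $r_k\le\sum_jD^\nu_{kj}\mathbb E|\Delta_j|$, so $|r|_2^2\lesssim I(1)$.

In the transitive case, averaging a coupling over the group makes its profile constant. Thus $\min|r|_2^2=\mathbf d_{\rm Was}(\mu,\nu)^2/N$, and the last claim follows. ∎

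### 5.2 Proof of main result

*Proof of Theorem 1.1.* Write $W=\mathbf d_{\rm Was}(\mu,\nu)$ and $\mathcal N=\mathcal N(a)$. We may assume $\mu\ne\nu$, so that both are positive. For tempered $t$, put $Q(t)=\sum_Sa_S^2/t_S$.

*Upper bound.* Take an order attaining $\mathcal N$, and let
$$t_k^0=\Big(\sum_{\max S=k}a_S^2\Big)^{1/2}+\frac{\mathcal N}{N}.$$
The tempered majorant $t$ of $t^0$ has $|t|_1\le4\mathcal N$ and $Q(t)\le\mathcal N$. Now reorder the sites by $t$. By Lemma 2.2, the cost of the sequential coupling in the new order is
$$\lesssim\sum_k\|\bar\Delta_k\|_1\le|t|_1^{1/2}\Big(\sum_k\frac{\|\mathbb E_{t_k}\Delta_k\|_4^2}{t_k}\Big)^{1/2}\lesssim|t|_1^{1/2}\Big(\sum_k[\partial_kh]_{4,t_k}^2\Big)^{1/2}.$$
The last step uses (12), (13) and Lemma 4.1. By Proposition 4.3, this is $\lesssim\sqrt{|t|_1Q(t)}\lesssim\mathcal N$. It remains to prove $\mathcal N\lesssim W$, which we do in three steps.

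*Step 1: choice of scales.* Let $\sigma_k=\|\partial_kh\|_4$, and consider $g=\sum_k(x_k-q_k^\nu)\Delta_k$. By (1) and the product rule, $|\partial_jg|\le4$ for all $j$. Also $\mathbb E_\nu g=0$ and $\mathbb E_\mu g=\sum_k\|\Delta_k\|_2^2$. By Corollary 4.4 and (13),
$$\sum_k\sigma_k^2\lesssim\sum_k\|\Delta_k\|_2^2\le4W .$$
Let $r$ be the profile of an optimal coupling, and let $t$ be the tempered majorant of the vector $(r_k+\sigma_k^2+W/N)_k$. Then
$$|t|_1\lesssim W,\qquad\sum_k\frac{r_k^2+\sigma_k^4}{t_k}\lesssim W.\tag{18}$$
Order the sites by $t$, and use the notation of Section 4.

*Step 2: entropy of the marginals.* Let ${\rm KL}_\lambda$ be the relative entropy of the marginal of $\mu$ on $B_\lambda$ with respect to that of $\nu$. The measure $\mu^\lambda=e^{h_\lambda}\nu$ has the same marginal on $B_\lambda$ as $\mu$, and the same conditional laws given $x_{B_\lambda}$ as $\nu$. In particular, ${\rm KL}(\mu^\lambda\|\nu)={\rm KL}_\lambda$.

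Couple $\mu^\lambda$ with $\nu$ by using the optimal coupling on $B_\lambda$, and then applying Lemma 2.1 to the two conditional laws of the remaining sites. By (1), the resulting profile satisfies $r'\le r\mathbf 1_{B_\lambda}+A^\nu r'$, so $|r'|_2\lesssim|r\mathbf 1_{B_\lambda}|_2$. Corollary 3.3 gives
$${\rm KL}_\lambda\le C_\varepsilon\sum_{k\in B_\lambda}r_k^2+\varepsilon\sum_k\|\partial_kh_\lambda\|_4^2 .$$
The norms here are the same under $\mu^\lambda$ and $\mu$, since $h_\lambda$ depends only on the sites in $B_\lambda$.

The chain rule and Pinsker's inequality give ${\rm KL}_\lambda\ge2\sum_{k\in B_\lambda}\|\xi_k\|_2^2$. Integrate both bounds against $\lambda^{-2}d\lambda$, and use (18), (15) and Proposition 4.3. We obtain
$$\sum_k\frac{\|\xi_k\|_2^2}{t_k}\lesssim C_\varepsilon W+\varepsilon\,Q(t).\tag{19}$$

*Step 3: returning to the coefficients.* Taylor's theorem gives $|c_k\partial_kh-\Delta_k|\le(\partial_kh)^2$, and so
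$$\big\|\mathbb E[c_k\partial_kh\mid x_{\prec k}]\big\|_2\le\|\bar\Delta_k\|_2+\sigma_k^2 .$$
Apply Proposition 4.3, then (5) with (11), and then Lemma 2.4 with (11) and (18). This gives
$$Q(t)\lesssim\sum_k\frac{\|M_kh\|_2^2}{t_k}\lesssim\sum_k\frac{\|\bar\Delta_k\|_2^2+\sigma_k^4}{t_k}\lesssim\sum_k\frac{\|\xi_k\|_2^2}{t_k}+W .$$
Combining this with (19) for small $\varepsilon$ yields $Q(t)\lesssim W$. In our order $t_S=t_{\max S}$, so Cauchy–Schwarz gives $\mathcal N\le\sqrt{|t|_1Q(t)}\lesssim W$. ∎

## 6 Metastable wells

We now work in the setting of Theorem 1.4, with $N=\binom n2$ and $d=\max_j\mathsf e_j$. Constants may depend on the two models, on $p$ and on $\eta$, but not on $n$ or on $s\in[0,1]$. We take $n$ large throughout.

Let $\beta^s=s\beta+(1-s)\beta'$, and write $\mathsf H_s$ and $L_s$ for the corresponding functions. The point $p$ is a global maximizer of $L_s$, and every other global maximizer also maximizes $L_\beta$ or $L_{\beta'}$. The conditions $L_s'(p)=0$ and $L_s''(p)<0$ read
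$$\phi(2\mathsf H_s'(p))=p,\qquad\kappa:=\max_s\,2p(1-p)\mathsf H_s''(p)<1.\tag{20}$$

To retain full support, we replace the conditioning by a penalty:
$$\mu_s(x)\propto\exp\Big(n^2\mathsf H_s(x)-n^2\big(\|x-p\|_\square-\eta\big)_+\Big).$$
Then $\|\partial_e\log\mu_s\|_\infty\lesssim1$ and $\mu_s\propto e^{s\mathsf h}\mu_0$.

We use two results of Chatterjee and Diaconis [CD13, Theorems 3.2 and 4.1].

- Under the Gibbs measure of $n^2$ times a bounded cut-continuous functional, the probability of being farther than a fixed cut distance from the maximizers of the free energy is $e^{-\Omega(n^2)}$.
- For a ferromagnetic ERGM, these maximizers are the constants which maximize $L_\beta$.

For small $\eta$, the penalty leaves $p$ as the only maximizer. Hence, for every $\delta>0$,
$$\mu_s\big(\|x-p\|_\square\ge\delta\big)\le e^{-\Omega(n^2)}.\tag{21}$$
This is uniform in $s$ by compactness, because $\mu_{s'}\le e^{C|s-s'|n^2}\mu_s$.

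Conditioning $\mu_1$ and $\mu_0$ on $\|x-p\|_\square<\eta$ gives $\mu$ and $\nu$. By (21), replacing $(\mu,\nu)$ with $(\mu_1,\mu_0)$ changes each quantity in Theorem 1.4 by $e^{-\Omega(n^2)}$.

### 6.1 Contraction on a large set

We will use the counting lemma (see [Lov12, Section 10.5]) in the following form. For a graph $G$ with $\mathsf v$ vertices and $\mathsf e$ edges, a symmetric $z:[n]^2\to[0,1]$, and functions $f_a:[n]\to[0,1]$ with averages $\bar f_a$,
$$\Big|n^{-\mathsf v}\sum_{\pi:\mathcal V(G)\to[n]}\prod_af_a(\pi a)\prod_{aa'\in\mathcal E(G)}z_{\pi a,\pi a'}-p^{\mathsf e}\prod_a\bar f_a\Big|\le\mathsf e\,\|z-p\|_\square.\tag{22}$$
It is proved by replacing the factors $z$ with $p$ one at a time.

Call $x$ *$\delta$-good* if $\|x-p\|_\square\le\delta$, all degrees are within $\delta n$ of $pn$, and all codegrees are within $\delta n$ of $p^2n$. The next two lemmas adapt the cavity argument of [BNN24] and the contraction estimate of [BBS11]. We need the first for Lipschitz tilts, and the second for pairs of graphs at any distance.

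**Lemma 6.1.** *For each $\delta>0$ there are $\lambda_0,c>0$ with the following property. If $|\partial_e\Phi|\le\lambda_0$ for all $e$, then a sample from $\rho\propto e^\Phi\mu_s$ is $\delta$-good with probability at least $1-e^{-cn}$.*

*Proof of Lemma 6.1.* Write $\mathsf d_a$ for the degree of a vertex $a$ of $G_j$, and ${\rm Ent}$ for the binary entropy function. Define
$$\Psi_s(z)=\sum_j\beta_j^s\sum_{a\in\mathcal V(G_j)}p^{\mathsf e_j-\mathsf d_a}z^{\mathsf d_a}.$$
By AM–GM, $p^{\mathsf e-\mathsf d}z^{\mathsf d}\le p^{\mathsf e}+\frac{\mathsf d}{\mathsf e}(z^{\mathsf e}-p^{\mathsf e})$, with equality for a single edge. The degrees of $G_j$ sum to $2\mathsf e_j$, so
$$(\Psi_s+{\rm Ent})(z)-(\Psi_s+{\rm Ent})(p)\le2\big(L_s(z)-L_s(p)\big)\le0 .$$
Let $z\ne p$. If some $G_j$ with $\beta_j^s>0$ has at least two edges, then it has a vertex with $0<\mathsf d_a<\mathsf e_j$, and the first inequality is strict. Otherwise $L_s$ is strictly concave, and the second is strict. So $p$ is the unique maximizer of $\Psi_s+{\rm Ent}$.

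Fix a vertex $u$. Consider a random set $y\subseteq[n]\setminus\{u\}$ with law proportional to $e^{n\Psi_s(|y|/n)}$. By Stirling's formula, $|y|/n$ concentrates exponentially at $p$. Given its size, $y$ is uniform. So for each fixed $T\subseteq[n]\setminus\{u\}$, the hypergeometric tail bound gives
$$\mathbb P\big[\,\big||y\cap T|-p|T|\big|>\delta n/3\,\big]\le e^{-c_1n},\tag{23}$$
where $c_1=c_1(\delta)>0$ is uniform in $s$ by compactness.

Now let $\delta_1<\min(\delta,\eta/2)$ be small. For small $\lambda_0$, (21) gives $\rho(\|x-p\|_\square>\delta_1)\le e^{-\Omega(n^2)}$. Condition on the edges not containing $u$, and suppose that they are compatible with $\|x-p\|_\square\le\delta_1$. The penalty then vanishes for every choice of the neighbourhood $y$ of $u$.

Applying (22) to the maps which send exactly one vertex to $u$, we get
$$n^2\mathsf H_s={\rm const}+n\Psi_s(|y|/n)+O(\delta_1n).$$
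Thus the conditional law of $y$ under $\rho$ is within a factor $e^{O((\delta_1+\lambda_0)n)}$ of the law in (23). Choose $\delta_1$, and then $\lambda_0$, so that this factor is at most $e^{c_1n/2}$.

Use (23) with $T=[n]\setminus\{u\}$, and with $T$ the neighbourhood of each other vertex with $u$ removed. A union bound completes the proof. ∎

**Lemma 6.2.** *There are $\alpha<1$ and $\delta,\lambda_0>0$ such that all $\delta$-good $x,y$ satisfy*
$$\sum_e\max_{|\ell|\le\lambda_0}\big|\phi(\partial_e\log\mu_s(x)+\ell)-\phi(\partial_e\log\mu_s(y)+\ell)\big|\le\alpha\,\mathbf d_{\rm Ham}(x,y).$$

*Proof of Lemma 6.2.* Extend $\mathsf U=n^2\mathsf H_s$ multilinearly to weighted graphs $z\in[0,1]^V$. For $\delta<\eta$, we have $\partial_e\log\mu_s=\partial_e\mathsf U$ on $\delta$-good graphs. Counting maps gives $\sum_{e'}\|\partial_{e'}\partial_e\mathsf U\|_\infty\lesssim1$.

Let $e=uv$, and suppose that $\|z-p\|_\square\le\delta'$. Suppose also that the weighted degrees of $u,v$ and their codegree $\sum_wz_{uw}z_{vw}$ are within $\delta'n$ of $pn$ and $p^2n$ respectively. Then (22) gives
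$$\partial_e\mathsf U(z)=2\mathsf H_s'(p)+O(\delta'),\qquad\sum_{e'}|\partial_{e'}\partial_e\mathsf U(z)|=2\mathsf H_s''(p)+O(\delta').\tag{24}$$
Indeed, there are $2\mathsf e_j$ ways to map an oriented edge of $G_j$ onto $e$, and $\mathsf e_j-1$ choices of a second edge to differentiate. Non-injective maps contribute $O(1/n)$. All second derivatives are nonnegative by ferromagnetism.

Let $m=\mathbf d_{\rm Ham}(x,y)$. We claim that
$$\sum_{e'}|\partial_{e'}\mathsf U(x)-\partial_{e'}\mathsf U(y)|\le\big(2\mathsf H_s''(p)+O(\delta^{1/8})\big)\,m.\tag{25}$$
If $m\ge\delta^{1/2}n^2$, this holds because the left side is $O(\delta n^2)$ by (24).

Otherwise put $z^\theta=\theta x+(1-\theta)y$. The left side of (25) is at most
$$\int_0^1\sum_{e:\,x_e\ne y_e}\ \sum_{e'}|\partial_{e'}\partial_e\mathsf U(z^\theta)|\,d\theta .$$
By convexity, $z^\theta$ satisfies the cut norm and degree conditions with error $\delta$. Call a vertex *busy* if it meets more than $\delta^{1/8}n$ edges on which $x$ and $y$ differ.

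If an endpoint of $e$ is not busy, then the codegree of $e$ in $z^\theta$ is within $\delta^{1/8}n$ of a convex combination of its codegrees in $x$ and $y$. So (24) applies with $\delta'=2\delta^{1/8}$. There are at most $2m/(\delta^{1/8}n)$ busy vertices, so at most $2\delta^{1/4}m$ edges have two busy endpoints. Each of these contributes $O(1)$. This proves (25).

By (20) and (24), $\phi'=p(1-p)+O(\delta+\lambda_0)$ between the relevant arguments. The lemma follows with $\alpha=\kappa+O(\delta^{1/8}+\lambda_0)$. ∎

Fix $\delta$ from Lemma 6.2, and take $\lambda_0$ small enough for both lemmas.

**Proposition 6.3.** *Let $\rho\propto e^g\mu_s$ with $\max_e\|\partial_eg\|_\infty\lesssim1$. Suppose that a sample from $\rho$ is $\delta$-good with probability $1-e^{-\Omega(n)}$. Then for all $\lambda\ge0$,*
$${\rm KL}(\rho\|\mu_s)\lesssim\lambda\,\mathbf d_{\rm Was}(\rho,\mu_s)+\sum_e\mathbb E_\rho\big(|\partial_eg|-\lambda\big)_+^2+e^{-\Omega(n)}.$$

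*Proof of Proposition 6.3.* Apply Section 3.1 to the pair $(\rho,\mu_s)$ with $w\equiv1$. For $0<\ell\le\lambda_0$, Lemma 6.1 applies to the tilt $\rho_\ell$. Summing Lemma 3.2 over edges and using Lemma 6.2, we get
$$(1-\alpha)\,\omega(\ell)\le\tfrac14\sum_e\mathbb E_\rho\big(|\partial_eg|-\ell\big)_++e^{-\Omega(n)}.$$
The function $\omega$ is nonincreasing and vanishes beyond a constant. For $\lambda\le\lambda_0/2$ we therefore have $\int_\lambda^\infty\omega\lesssim\int_\lambda^{\lambda_0}\omega$, and Lemma 3.1 gives the claim. For $\lambda>\lambda_0/2$, it suffices to note that $\int_0^\infty\omega\lesssim\omega(0)$. ∎

### 6.2 Distances between wells

**Lemma 6.4.** *Under $\mu_s$, the Poincaré inequality in (6) holds for polynomials of degree at most $2d$, and the conclusions of Corollary 4.4 hold for polynomials of degree at most $d$.*

*Proof of Lemma 6.4.* Apply Proposition 6.3 with $\lambda=0$ to $\rho=(1+f)\mu_s$, where $f$ is centered and $\|f\|_\infty=\frac12$. After rescaling, every centered $f$ satisfies
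$$\|f\|_2^2\lesssim\sum_e\|\partial_ef\|_2^2+e^{-\Omega(n)}\|f\|_\infty^2 .$$
We always have $\|f\|_\infty\le\|f\|_2+N\max_e\|\partial_ef\|_\infty$ and $\|\partial_ef\|_2\lesssim\|f\|_2$. By induction on the degree, $\|f\|_\infty\le n^{O(1)}\|f\|_2$ for polynomials of bounded degree. For these the error term can be absorbed, which proves the Poincaré inequality.

The second bound of (6) follows as before for degree at most $d$. Iterating it gives
$$\sum_e\|\partial_eP\|_4^2\lesssim\sum_{S\ne\varnothing}(\mathbb E\,\partial_SP)^2.$$

The proof of (7) used only bounded local fields and a bound on $|\partial_jq_k|$ by a symmetric matrix with bounded row sums. By (21), the matrix $(\|\partial_e\partial_{e'}n^2\mathsf H_s\|_\infty)$ provides such a bound outside an event of probability $e^{-\Omega(n^2)}$. So (7) holds for polynomials $u_k$ of bounded degree, with the error absorbed in the same way.

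Since $\sum_e\|\partial_eP\|_2^2=\mathbb E[(P-\mathbb EP)\sum_e\partial_e^*\partial_eP]$, we obtain
$$\Big(\sum_e\|\partial_eP\|_2^2\Big)^2\lesssim\operatorname{Var}(P)\Big(\sum_e\|\partial_eP\|_2^2+\sum_{e,e'}\|\partial_e\partial_{e'}P\|_2^2\Big).$$
This is (16) with $t\equiv1$. The downward induction following (16) gives $\sum_{S\ne\varnothing}(\mathbb E\,\partial_SP)^2\lesssim\operatorname{Var}P$. These are all the inequalities used in Corollary 4.4. ∎

*Proof of Theorem 1.4.* The monomial coefficients of $\mathsf h$ are Laurent polynomials in $n$. If $\mathsf h$ is constant for all large $n$, every quantity in the theorem vanishes. Otherwise some coefficient of top degree has size at least $n^{-O(1)}$. By Lemma 6.4,
$$\sigma:=\|\partial_e\mathsf h\|_{L^4(\mu_1)}\ge n^{-O(1)},$$
so exponentially small errors can be ignored. By symmetry, $\sigma$ does not depend on $e$.

The proof of (17) uses Corollary 4.4, the Poincaré inequality for $\Gamma$, and bounded row sums of $(\|\partial_e\partial_{e'}\mathsf h\|_\infty)$. All three are available here. Thus
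$${\rm KL}(\mu_1\|\mu_0)\asymp N\sigma^2\asymp\operatorname{Var}_{\mu_1}\mathsf h\asymp\sum_{S\ne\varnothing}(\mathbb E_{\mu_1}\partial_S\mathsf h)^2\asymp\sum_Fn^{\mathsf v(F)}(\mathbb E_{\mu_1}\partial_F\mathsf h)^2 .$$
It remains to show that $W=\mathbf d_{\rm Was}(\mu_1,\mu_0)$ is of order $N\sigma$.

For the coupling of Lemma 2.1, Lemmas 6.1 and 6.2 give
$$\mathbb E[\mathbf d_{\rm Ham}(X,Y)]\le\tfrac14N\sigma+\alpha\,\mathbb E[\mathbf d_{\rm Ham}(X,Y)]+e^{-\Omega(n)},$$
so $W\lesssim N\sigma$. In the other direction, apply Proposition 6.3 with $\rho=\mu_1$, $s=0$ and $\lambda=C_1\sigma$. It gives
$$N\sigma^2\lesssim C_1\sigma W+C_1^{-2}N\sigma^2+e^{-\Omega(n)}.$$
Taking $C_1$ large yields $W\gtrsim N\sigma$. ∎

*Proof of Corollary 1.5.* For fixed $k$ and distinct edges $e_1,\dots,e_k$, we have
$$\mathbb E_\mu[x_{e_1}\cdots x_{e_k}]=p^k+O(1/n).$$
This combines [Win26, Theorem 1.2] with a result of [MW26] quoted as [Win26, Proposition 2.10]. Neither depends on [Win26, Lemma 5.1].

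Fix a copy of $F$, and let $G_j$ have $\mathsf v_j$ vertices. The number of injective maps $\mathcal V(G_j)\to[n]$ whose image edges contain this copy is
$$|{\rm Aut}\,F|\;{\rm sub}(F,G_j)\,n^{\mathsf v_j-\mathsf v(F)}\big(1+O(1/n)\big).$$
There are $O(n^{\mathsf v_j-\mathsf v(F)-1})$ such non-injective maps. Therefore
$$\mathbb E_\mu[\partial_F\mathsf h]=n^{2-\mathsf v(F)}\big(|{\rm Aut}\,F|\,\gamma_F+O(1/n)\big).$$
The term of $F$ in Theorem 1.4 is thus $\Theta(n^{3-\mathsf v(F)/2})$ if $\gamma_F\ne0$, and $O(n^{2-\mathsf v(F)/2})$ otherwise.

For a single edge, $\gamma_F=\mathsf H_\beta'(p)-\mathsf H_{\beta'}'(p)=0$ by (20), so this term is $O(n)$. The only graphs on three vertices without isolated vertices are $\wedge$ and $\triangle$, and the corollary follows. ∎
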